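\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\gph}{gph}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rge}{rge}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
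\newcommand{\set}[1]{\{#1\}}
\newcommand{\To}{\rightrightarrows}

\title{First-Order Convergence of the Backward Euler Method\\
for Passive Complementarity Systems\\ and Polyhedral Monotone Inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Backward Euler time-stepping is the standard method for simulating passive
linear complementarity systems, such as circuits with ideal diodes. Its
convergence on this class has been known since 2002, but not its order. Here
the order is shown to be one. The system may have a singular descriptor
matrix, external inputs in its constraints, nonunique multipliers and an
inconsistent initial state, and the grid is arbitrary. Apart from passivity
and Lipschitz continuity of the inputs, the only hypothesis is that the
algebraic constraints can be met at each instant, which is necessary for a
solution to exist.

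The result is proved for every descriptor inclusion governed by a piecewise
polyhedral maximal monotone mapping. After the algebraic variables are
eliminated, a description of the secants of the partial inverse yields a
comparison principle in the uniform norm. The resulting error bound is linear
in the modulus of continuity of the input and quadratic in the time horizon,
and neither dependence can be improved. On quasi-uniform grids it also
implies strong convergence of the velocities and, when they are unique, of the
multipliers.
\end{abstract}

\section{Introduction}

Consider, in a finite-dimensional Hilbert space $\HH$, the descriptor inclusion
\begin{equation}\label{eq:inclusion}
  \frac{d}{dt}\,\EE z(t)+T(z(t))\ni f(t),\qquad 0\le t\le\tau,
\end{equation}
with $T$ maximal monotone and $\EE$ self-adjoint and positive semidefinite. On
a grid with steps $h_k=t_k-t_{k-1}\le h$, the backward Euler method replaces it
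by the semidefinite proximal steps
\begin{equation}\label{eq:intro-scheme}
  h_k^{-1}\EE(z^k-z^{k-1})+T(z^k)\ni f(t_k).
\end{equation}
The principal example is the linear complementarity system
\begin{equation}\label{eq:intro-lcs}
  \dot x=Ax+B\lambda+p(t),\qquad
  0\le\lambda\ \perp\ Cx+D\lambda+v(t)\ge0,
\end{equation}
with $(A,B,C,D)$ passive. It models networks of resistors, inductors,
capacitors, transformers, sources and ideal diodes; see the survey
\cite{BrogliatoTanwani}. Camlibel, Heemels and Schumacher \cite{CHS} proved in
2002 that backward Euler converges for passive diode networks. To our
knowledge, the order of convergence on the passive class has remained open
since then. Is the error $O(h)$, as it is for smooth equations, or can the
switching of the constraints reduce the order?

There are three obstacles. The matrix $D$ can be singular, so that the
multiplier $\lambda$ is neither unique nor continuous in the state. The
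dynamics left after elimination of $\lambda$ need not have a potential. And the
input $v$ moves the reduced operator, including its domain. Even for a fixed
operator, the usual energy argument bounds only the \emph{square} of the error
by $O(h)$.

Our first main result, Theorem~\ref{thm:error}, shows that the order is one
whenever the graph of $T$ is a finite union of polyhedra. With $\omega$
denoting the modulus of continuity of the input, the error in the differential
variables is at most a constant times
\[
  (1+\tau)\,\sigma h+(1+\tau)^2\omega(h),
\]
where $\sigma$ measures the initial velocity and the constant depends only on
$T$ and $\EE$. The estimate needs no constraint qualification and no rule for
selecting multipliers. Theorem~\ref{thm:lcs} specializes it to
\eqref{eq:intro-lcs} and to its descriptor version, and so answers the question
above. Our second main result, Theorem~\ref{thm:velocity}, concerns the
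variables that may be discontinuous. On quasi-uniform grids, the discrete
velocities converge strongly in every $L^q$ with $q<\infty$, and any choice of
discrete multipliers approaches the set of exact multipliers in measure.

Earlier work falls into two groups. The first proves convergence for passive
systems without giving an order. After \cite{CHS}, Han, Tiwari, Camlibel and
Pang \cite{HTCP} treated systems with inputs, with weak convergence of the
multipliers along subsequences. Camlibel, Iannelli and Tanwani \cite{CIT}
treated time-dependent monotone operators. They also showed that the
pseudo-distance regularity assumed in the earlier theory of such operators can
fail for systems of this kind. Brogliato and Rocca \cite{BrogliatoRocca}
analyzed descriptor systems. The second group obtains orders under additional
structure. For a fixed maximal monotone operator the general order is $1/2$
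\cite{CrandallLiggett,BastienSchatzman}. It improves to one for
subdifferentials and angle-bounded operators
\cite{Rulla,NSV,BastienSchatzman}; see also \cite{Bastien}. For complementarity
systems, error bounds are available when $\lambda$ is, or can be selected as, a
Lipschitz function of the state, as happens when $D$ is a P-matrix
\cite{ChenWang,ChenXiang}.

Our proof draws on two lines of work. We eliminate the algebraic variables
through the projected and completion mappings of Li, Rockafellar and Sun
\cite{LRSsemidefinite}, and we use their theorem on the maximality of
polyhedral projections \cite{LRSpolyhedral}. We then estimate errors in the
uniform norm, as is done for polyhedral Skorokhod problems and sweeping
processes \cite{DupuisIshii,KrejciVladimirov,Vladimirov}. The function
\eqref{eq:Psi} below, a maximum over subspaces spanned by normals, is adapted
from that literature. A related estimate for subgradient flows of polyhedral
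functions is due to Sharifnassab, Tsitsiklis and Golestani \cite{STG}, and its
consequences for discretization are drawn in \cite{SG}. Those results concern
polyhedral constraints or polyhedral potentials. The step that reaches
arbitrary piecewise polyhedral monotone mappings is Lemma~\ref{lem:secant},
applied to a partial inverse of $T$.

Section~\ref{sec:reduction} eliminates the algebraic variables.
Section~\ref{sec:comparison} proves the secant lemma and the comparison
principle. Section~\ref{sec:error} contains the error estimate, examples of its
sharpness, and the results on velocities, drift terms and discontinuous inputs.
Section~\ref{sec:lcs} treats complementarity systems, and
Section~\ref{sec:conclusion} closes with what remains open.

\medskip
\noindent\textbf{Notation.}
We write $\gph S$, $\dom S$ and $\rge S$ for the graph, domain and range of a
mapping $S$, and $\NN_Z$ for the normal cone mapping of a convex set $Z$. A set
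is \emph{piecewise polyhedral} if it is a finite union of convex polyhedra, and
a mapping is so called if its graph is. Such sets are closed, and the class is
preserved by linear images and by intersections with affine subspaces. The
orthogonal projection onto a subspace $V$ is $P_V$. A monotone linear operator
need not be self-adjoint. For a function $u$ on $[0,\tau]$, $\norm{u}_\infty$
is the supremum of $\norm{u(t)}$.

\section{Projected dynamics and solvability of the steps}\label{sec:reduction}

The following is in force through Section~\ref{sec:error}, except in
Example~\ref{ex:quadratic}.

\begin{assumption}\label{ass:T}
The mapping $T:\HH\To\HH$ is maximal monotone and piecewise polyhedral.
\end{assumption}

Put $H_*=\rge\EE$ and $H_{**}=\ker\EE$, with orthogonal projections $P_*$ and
$P_{**}$. The operator $R=\EE^{1/2}+P_{**}$ is self-adjoint and invertible.
Substituting $Rz$ for $z$ and multiplying \eqref{eq:inclusion} and
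\eqref{eq:intro-scheme} by $R^{-1}$ replaces $(\EE,T,f)$ by
$(P_*,R^{-1}TR^{-1},R^{-1}f)$ and preserves Assumption~\ref{ass:T}. We may
therefore take $\EE=P_*$. Writing $z=(x,y)$ and $f=(\dot\psi,g)$ in
$H_*\times H_{**}$, we obtain
\begin{equation}\label{eq:split}
  \dot x(t)+w(t)=\dot\psi(t),\qquad (w(t),g(t))\in T(x(t),y(t)).
\end{equation}
The algebraic part of \eqref{eq:split} can hold only if $g(t)$ belongs to
\[
  G:=P_{**}(\rge T).
\]
For $g\in G$, define the projected mapping and the completion mapping of
$T-(0,g)$, in the sense of \cite{LRSsemidefinite}, by
\[
  T_g(x):=\set{w\mid Y(x,g,w)\ne\emptyset},\qquad
  Y(x,g,w):=\set{y\in H_{**}\mid (w,g)\in T(x,y)}.
\]
Both are read off from the partial inverse $\widetilde T$, given by
\begin{equation}\label{eq:partial}
  (w,y)\in\widetilde T(x,g)\quad\Longleftrightarrow\quad (w,g)\in T(x,y).
\end{equation}
This mapping is maximal monotone \cite{Spingarn} and piecewise polyhedral. We
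need the following result.

\begin{theorem}[{\cite[Theorem~3.3]{LRSpolyhedral}}]\label{thm:LRS}
Let $S$ be maximal monotone and piecewise polyhedral on $H_*\times H_{**}$. If
the mapping $x\mapsto\set{w\mid (w,0)\in S(x,y)\text{ for some }y}$ has
nonempty graph, then it is maximal monotone on $H_*$.
\end{theorem}

\begin{proposition}\label{prop:basic}
The following properties hold.
\begin{enumerate}[label=(\alph*)]
\item The set $G$ is closed and convex. For each $g\in G$, the mapping $T_g$ is
maximal monotone and $\dom T_g$ is closed and convex.
\item The set $\dom Y=\set{(x,g,w)\mid w\in T_g(x)}$ is closed. There is a
constant $c_0$ such that $Y$ has a Borel selection $\hat y$ with
$\norm{\hat y(\zeta)}\le c_0(1+\norm{\zeta})$ for all $\zeta\in\dom Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Theorem~\ref{thm:LRS}, applied to $T-(0,g)$, gives the maximality of $T_g$. The
sets $\rge T$, $G$, $\dom T_g$ and $\dom Y$ are piecewise polyhedral, hence
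closed. The domain and range of a maximal monotone mapping have convex closures
\cite[Theorem~12.41]{RW}. This proves (a) and the first part of (b).

By \eqref{eq:partial}, each $Y(\zeta)$ is closed and convex. Let
$\hat y(\zeta)$ be its element of least norm. This is a Borel function because
$Y$ has closed graph. Each of the finitely many polyhedra in $\gph Y$ is
described by linear inequalities in $y$ whose right sides are affine in
$\zeta$. Hoffman's error bound \cite{Hoffman}, applied to each of these systems
at $y=0$, gives the growth estimate.
\end{proof}

\begin{definition}\label{def:solution}
An input is a continuous function $u=(\psi,g):[0,\tau]\to H_*\times G$. Its
modulus of continuity is
$\omega(h):=\sup\set{\norm{u(t)-u(s)}\mid |t-s|\le h}$. A solution for a
Lipschitz input is an absolutely continuous function $x$ such that
\[
  w(t):=\dot\psi(t)-\dot x(t)\in T_{g(t)}(x(t))\qquad\text{for almost every }t.
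\]
\end{definition}

A solution of \eqref{eq:split} is recovered by taking
$y(t)=\hat y(x(t),g(t),w(t))$. Since $G$ is closed, a continuous $g$ must take
all its values in $G$ if \eqref{eq:split} is to have a solution.

Given $x^0\in H_*$ and a grid $0=t_0<\dots<t_N=\tau$ with mesh
$h=\max_kh_k$, we study the scheme
\begin{equation}\label{eq:scheme}
  x^k-x^{k-1}+h_kw^k=\psi(t_k)-\psi(t_{k-1})+\eta^k,\qquad
  (w^k,g(t_k))\in T(x^k,y^k).
\end{equation}
The vectors $\eta^k\in H_*$ allow for quadrature errors. For instance,
\eqref{eq:intro-scheme} corresponds to
$\eta^k=\int_{t_{k-1}}^{t_k}(\dot\psi(t_k)-\dot\psi(s))\,ds$. By
Proposition~\ref{prop:basic} and Minty's theorem \cite[Theorem~12.12]{RW}, every
step is solvable, with
\begin{equation}\label{eq:resolvent}
  x^k=(I+h_kT_{g(t_k)})^{-1}\bigl(x^{k-1}+\psi(t_k)-\psi(t_{k-1})+\eta^k\bigr).
\end{equation}
Thus $x^k$ and $w^k$ are unique, while $y^k$ is any element of
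$Y(x^k,g(t_k),w^k)$.

\section{Polyhedral secants and a comparison principle}\label{sec:comparison}

Monotonicity controls the sign of $\inner{x-x'}{w-w'}$ for two points of one
graph. In an error analysis, $x-x'$ differs from the error by a term of size
$h$, and the two points lie on slightly different graphs. This section provides
a substitute for monotonicity that tolerates both discrepancies.

\subsection{Secants of piecewise polyhedral monotone mappings}

\begin{lemma}\label{lem:secant}
Let $S:\HH\To\HH$ be maximal monotone and piecewise polyhedral. There are a
constant $\mu\ge0$ and finitely many unit vectors $n_j$ with the following
property. For any $(z,v),(z',v')\in\gph S$, there are a monotone linear
operator $M$ with $\norm M\le\mu$ and scalars $\alpha_j$ such that
\begin{equation}\label{eq:secant}
  v-v'=M(z-z')+\sum_j\alpha_jn_j,\qquad
  \alpha_j\inner{n_j}{z-z'}\ge0\quad\text{for all }j.
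\end{equation}
\end{lemma}

\begin{proof}
Write $\gph S$ as a finite union of nonempty polyhedra $\Pi_i$. Let
$\mathcal G_i\subset\HH\times\HH$ be the subspace parallel to the affine hull
of $\Pi_i$. Each element of $\mathcal G_i$ is a nonnegative multiple of a
difference of points of $\Pi_i$, so $\inner ab\ge0$ for $(a,b)\in\mathcal G_i$.
Let $V_i$ be the projection of $\mathcal G_i$ onto the first factor. If
$(0,b_0)\in\mathcal G_i$, then $\inner{a}{b+sb_0}\ge0$ for all
$(a,b)\in\mathcal G_i$ and $s\in\RR$, and hence $b_0\perp V_i$. The rule
$M_ia:=P_{V_i}b$ for $(a,b)\in\mathcal G_i$ therefore defines a monotone linear
operator on $V_i$, which we extend by zero on $V_i^\perp$. Put
$\mu:=\max_i\norm{M_i}$, and let the $n_j$ list orthonormal bases of all the
spaces $V_i^\perp$.

Let $\gamma>0$, $(a,b)\in\mathcal G_i$ and $d=a+\gamma b$. Then
$P_{V_i}d=(I+\gamma M_i)a$ and $P_{V_i^\perp}d=\gamma P_{V_i^\perp}b$, so that
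\begin{equation}\label{eq:yosida-piece}
  b=M_{i,\gamma}d+\gamma^{-1}P_{V_i^\perp}d,\qquad
  M_{i,\gamma}:=M_i(I+\gamma M_i)^{-1}.
\end{equation}
The operator $M_{i,\gamma}$ is monotone and has norm at most $\mu$.

By Minty's theorem, $(z,v)\mapsto z+\gamma v$ maps $\gph S$ bijectively onto
$\HH$. The images of the $\Pi_i$ are polyhedra covering $\HH$. The segment from
$z'+\gamma v'$ to $z+\gamma v$ can thus be cut into finitely many subsegments,
each contained in one of these images. Apply \eqref{eq:yosida-piece} to each
subsegment and add. With $d_\gamma:=z-z'+\gamma(v-v')$, the result is
\begin{equation}\label{eq:yosida-sum}
  v-v'-M_\gamma d_\gamma=\sum_jc_{j,\gamma}\inner{n_j}{d_\gamma}\,n_j,
  \qquad c_{j,\gamma}\ge0,
\end{equation}
where $M_\gamma$ is a convex combination of the $M_{i,\gamma}$.

For small $\gamma$, the number $\inner{n_j}{d_\gamma}$ has the sign of
$\inner{n_j}{z-z'}$ whenever the latter is nonzero. The right side of
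\eqref{eq:yosida-sum} then lies in the cone
\[
  \Bigl\{\sum_j\alpha_jn_j\ \Bigm|\ \alpha_j\inner{n_j}{z-z'}\ge0
  \text{ for all }j\Bigr\}.
\]
This cone is finitely generated, hence closed, and does not depend on $\gamma$.
Letting $\gamma\downarrow0$ along a sequence on which $M_\gamma$ converges, we
obtain \eqref{eq:secant}.
\end{proof}

\subsection{The comparison principle}

For $e\in H_*$ and $\eps\ge0$, define
\[
  \DD_\eps(e):=\bigl\{w-w'\bigm| w\in T_g(x),\ w'\in T_{g'}(x'),\
  \norm{x-x'-e}\le\eps,\ \norm{g-g'}\le\eps\bigr\},
\]
where $x,x'$ range over $H_*$ and $g,g'$ over $G$. This set is in general
unbounded. The next lemma shows that its elements are nevertheless almost
nonnegative on a subgradient of a suitable perturbation of the norm.

\begin{lemma}\label{lem:gauge}
There is a constant $\kappa\ge1$, depending only on $T$ and $H_*$, such that
for every $\eps>0$ some convex function $\Psi:H_*\to\RR$ satisfies:
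\begin{enumerate}[label=(\roman*)]
\item $\norm e\le\Psi(e)\le\norm e+\kappa\eps$ for all $e\in H_*$;
\item for each $e\in H_*$ there is $\nu\in\partial\Psi(e)$ with
$\inner{\nu}{b}\ge-\kappa\eps$ for all $b\in\DD_\eps(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:secant} to $\widetilde T$, and put $a_j:=P_*n_j$. Let
$\mathcal L$ be the finite family of subspaces of $H_*$ spanned by subsets of
the $a_j$, including $\set0$. Choose $\rho\in(0,1]$ such that
$\dist(a_j,L)\ge\rho$ whenever $L\in\mathcal L$ and $a_j\notin L$. Define
\[
  s_0:=1,\qquad s_{d+1}:=s_d+\frac{s_d+3}{\rho},\qquad
  \kappa:=\max\set{s_r,\ \mu(s_r+2)},\quad r:=\dim H_*.
\]
With $Q_L:=I-P_L$ on $H_*$, set
\begin{equation}\label{eq:Psi}
  \Psi(e):=\max_{L\in\mathcal L}
  \bigl(\norm{Q_Le}^2+s_{\dim L}^2\,\eps^2\bigr)^{1/2}.
\end{equation}
This is a maximum of smooth convex functions, and (i) is immediate.

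Fix $e$, and let $L$ attain the maximum. Put $d=\dim L$, $p=Q_Le$ and
$\nu=p/\Psi(e)$. Then $\nu$ is the gradient at $e$ of an active function in
\eqref{eq:Psi}, so $\nu\in\partial\Psi(e)$. Comparing $L$ with $\set0$ gives
$\norm p^2+s_d^2\eps^2\ge\norm e^2$, that is,
\begin{equation}\label{eq:small}
  \norm{e-p}\le s_d\eps.
\end{equation}
If $a_j\notin L$, compare $L$ with $L'=L+\RR a_j$. This gives
\[
  \frac{\inner{a_j}{p}^2}{\norm{Q_La_j}^2}
  =\norm{Q_Le}^2-\norm{Q_{L'}e}^2
  \ge(s_{d+1}^2-s_d^2)\eps^2\ge(s_{d+1}-s_d)^2\eps^2,
\]
and therefore
\begin{equation}\label{eq:large}
  |\inner{a_j}{p}|\ge(s_d+3)\eps\qquad\text{whenever }a_j\notin L.
\end{equation}

Now take $w-w'\in\DD_\eps(e)$, with $x,x',g,g'$ as in the definition of that
set. By \eqref{eq:small},
\[
  (x-x',\,g-g')=(p,0)+q,\qquad \norm q\le(s_d+2)\eps.
\]
There are $y,y'$ with $(w,y)\in\widetilde T(x,g)$ and
$(w',y')\in\widetilde T(x',g')$. Write \eqref{eq:secant} for these two points
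and take the inner product with $(p,0)$. The uncontrolled difference $y-y'$
drops out, and we get
\[
  \inner{p}{w-w'}
  =\bigl\langle(p,0),M\bigl((p,0)+q\bigr)\bigr\rangle
  +\sum_j\alpha_j\inner{a_j}{p}.
\]
Since $M$ is monotone, the first term is at least $-\mu\norm p(s_d+2)\eps$.
Every term of the sum is nonnegative. Indeed, if $a_j\in L$, then
$\inner{a_j}p=0$. If $a_j\notin L$, then \eqref{eq:large} shows that
\[
  \inner{n_j}{(x-x',g-g')}=\inner{a_j}p+\inner{n_j}q
\]
is nonzero and has the sign of $\inner{a_j}p$, so the sign condition in
\eqref{eq:secant} gives $\alpha_j\inner{a_j}p\ge0$. Dividing by
$\Psi(e)\ge\norm p$ proves (ii).
\end{proof}

From now on, $\kappa$ is the constant of Lemma~\ref{lem:gauge} and
\[
  \kappa_\tau:=\kappa(1+\tau)\ge1.
\]

\begin{theorem}[Comparison principle]\label{thm:comparison}
Let $t_0<\dots<t_N$ be points of $[0,\tau]$, let $\eps\ge0$, and let
$b:[t_0,t_N]\to H_*$ be integrable. Suppose that $e^0,\dots,e^N\in H_*$
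satisfy, for $k=1,\dots,N$,
\[
  e^k-e^{k-1}=-\int_{t_{k-1}}^{t_k}b(s)\,ds,\qquad
  b(s)\in\DD_\eps(e^k)\quad\text{for almost every }s\in(t_{k-1},t_k).
\]
Then $\norm{e^k}\le\norm{e^0}+\kappa_\tau\eps$ for all $k$.
\end{theorem}

\begin{proof}
The sets $\DD_\eps(e)$ increase with $\eps$, so it suffices to treat $\eps>0$.
With $\nu\in\partial\Psi(e^k)$ as in Lemma~\ref{lem:gauge}(ii),
\[
  \Psi(e^{k-1})\ge\Psi(e^k)+\int_{t_{k-1}}^{t_k}\inner{\nu}{b(s)}\,ds
  \ge\Psi(e^k)-\kappa\eps(t_k-t_{k-1}).
\]
Sum these inequalities and use Lemma~\ref{lem:gauge}(i).
\end{proof}

\section{Backward Euler: error estimate and consequences}\label{sec:error}

We apply Theorem~\ref{thm:comparison} to two exact solutions, to a discrete
solution and its shift, and to a discrete and an exact solution.

\subsection{Existence and dependence on the input}

\begin{theorem}\label{thm:wellposed}
Let $u=(\psi,g)$ be an input with Lipschitz constant $\Lambda$. Let
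$\xi\in\dom T_{g(0)}$ and $\sigma:=\dist(0,T_{g(0)}(\xi))$.
\begin{enumerate}[label=(\alph*)]
\item There is exactly one solution with $x(0)=\xi$. Almost everywhere, it
satisfies
\[
  \norm{w(t)}\le\sigma+\kappa_\tau\Lambda,\qquad
  \norm{\dot x(t)}\le\sigma+2\kappa_\tau\Lambda.
\]
\item If $x'$ is a solution for another Lipschitz input $u'$, then
\begin{equation}\label{eq:stability}
  \norm{x-x'}_\infty\le\norm{x(0)-x'(0)}+3\kappa_\tau\norm{u-u'}_\infty.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
We first prove (b), which includes uniqueness. Put
$\delta=\norm{u-u'}_\infty$ and $e=(x-\psi)-(x'-\psi')$, so that
$\dot e=-(w-w')$. Let $\eps>\delta$. On any sufficiently fine grid, the uniform
continuity of $e$ gives $\norm{x(s)-x'(s)-e(t_k)}\le\eps$ for
$s\in(t_{k-1},t_k)$. Hence $w(s)-w'(s)\in\DD_\eps(e(t_k))$ for almost all such
$s$. Any given time can be made a node, so Theorem~\ref{thm:comparison} yields
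$\norm e_\infty\le\norm{e(0)}+\kappa_\tau\delta$ as $\eps\downarrow\delta$.
Since $\norm{x-x'-e}_\infty\le\delta$, \eqref{eq:stability} follows.

For existence, run \eqref{eq:scheme} on a uniform grid with $x^0=\xi$ and
$\eta^k=0$. Choose $w^0\in T_{g(0)}(\xi)$ with $\norm{w^0}=\sigma$, and put
$e^k=-hw^k$. For $k\ge1$,
\[
  e^k-e^{k-1}=-h(w^k-w^{k-1}),\qquad
  x^k-x^{k-1}-e^k=\psi(t_k)-\psi(t_{k-1}).
\]
Thus $w^k-w^{k-1}\in\DD_{\Lambda h}(e^k)$, and Theorem~\ref{thm:comparison}
gives $\norm{w^k}\le\sigma+\kappa_\tau\Lambda$.

Let $w_h$ be the step function equal to $w^k$ on $(t_{k-1},t_k]$, and put
$x_h(t)=\xi+\psi(t)-\psi(0)-\int_0^tw_h$. Then $x_h(t_k)=x^k$. Along a sequence
$h\to0$, the functions $w_h$ converge weakly in $L^2$ to some $w$, and the
equi-Lipschitz functions $x_h$ converge uniformly to
$x=\xi+\psi-\psi(0)-\int_0^{\,\cdot}w$. Because $\dom Y$ is closed, every
cluster point of the bounded sequence $w_h(t)$ lies in $T_{g(t)}(x(t))$. The
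distance from $w_h(t)$ to this closed convex set therefore tends to zero. By
Mazur's lemma, convex combinations of tails of the sequence converge to $w$
almost everywhere. Hence $w(t)\in T_{g(t)}(x(t))$ almost everywhere, and the
bounds pass to the limit.
\end{proof}

Since $G$ is convex, the piecewise linear interpolants of an input $u$ are
Lipschitz inputs, and they have the same initial value as $u$. By
\eqref{eq:stability}, their solutions from $\xi$ converge uniformly as the mesh
tends to zero. We call the limit the solution for $u$. This agrees with
Definition~\ref{def:solution} when $u$ is Lipschitz, and \eqref{eq:stability}
remains valid for all inputs.

\subsection{The error estimate}

The initial datum of the scheme need not satisfy the constraints. The exact
solution then starts from its projection.

\begin{theorem}\label{thm:error}
Let $u$ be an input with modulus of continuity $\omega$, and let $x^0\in H_*$.
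Let $\xi$ be the projection of $x^0$ onto $\dom T_{g(0)}$, let
$\sigma=\dist(0,T_{g(0)}(\xi))$, and let $x$ be the solution with $x(0)=\xi$.
On every grid of mesh $h$, the iterates of \eqref{eq:scheme} satisfy
\begin{equation}\label{eq:error}
  \norm{x^k-x(t_k)}\le3\kappa_\tau\sigma h+9\kappa_\tau^2\,\omega(h)
  +\sum_{j=1}^k\norm{\eta^j},\qquad k=1,\dots,N.
\end{equation}
In particular, the error is $O(h)$ if $u$ is Lipschitz and
$\sum_j\norm{\eta^j}=O(h)$.
\end{theorem}

\begin{proof}
The resolvents in \eqref{eq:resolvent} are nonexpansive, so the $\eta^j$ change
$x^k$ by at most $\sum_{j\le k}\norm{\eta^j}$. We may thus assume that they
vanish. Write $\omega$ for $\omega(h)$.

Extend $u$ by the constant $u(\tau)$ beyond $\tau$, and let
$\tilde u=(\tilde\psi,\tilde g)$ be its piecewise linear interpolant at the
points $0,h,2h,\dots$. Then $\tilde u(0)=u(0)$,
$\norm{u-\tilde u}_\infty\le\omega$, and $\tilde u$ has Lipschitz constant at
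most $\omega/h$. Let $\tilde x$ be the solution for $\tilde u$ from $\xi$, and
let $\tilde w$ be the derivative of $\tilde\psi-\tilde x$. By
Theorem~\ref{thm:wellposed},
\begin{equation}\label{eq:tilde}
\begin{gathered}
  \norm{x-\tilde x}_\infty\le3\kappa_\tau\omega,\qquad
  h\norm{\tilde w(s)}\le\sigma h+\kappa_\tau\omega\quad\text{a.e.},\\
  \norm{\tilde x(t)-\tilde x(s)}\le\sigma h+2\kappa_\tau\omega
  \quad\text{if }|t-s|\le h.
\end{gathered}
\end{equation}
Put
\[
  e^k:=\bigl(x^k-\psi(t_k)\bigr)-\bigl(\tilde x(t_k)-\tilde\psi(t_k)\bigr).
\]

We begin with the first step. Choose $w^0\in T_{g(0)}(\xi)$ of norm $\sigma$.
The vector $x^0-\xi$ is normal to $\dom T_{g(0)}$ at $\xi$, so maximality gives
\[
  \hat w:=w^0+h_1^{-1}(x^0-\xi)\in T_{g(0)}(\xi).
\]
Set $d^0=-h_1w^0$ and $d^1=x^1-\xi-(\psi(t_1)-\psi(0))$. The scheme gives
$d^1-d^0=-h_1(w^1-\hat w)$. Moreover $\norm{x^1-\xi-d^1}\le\omega$ and
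$\norm{g(t_1)-g(0)}\le\omega$, so $w^1-\hat w\in\DD_\omega(d^1)$.
Theorem~\ref{thm:comparison}, with a single step, yields
$\norm{d^1}\le\sigma h+\kappa_\tau\omega$. Since
$e^1=d^1+\int_0^{t_1}\tilde w$, we obtain
\begin{equation}\label{eq:first}
  \norm{e^1}\le2(\sigma h+\kappa_\tau\omega).
\end{equation}

For $k\ge2$ we have
\[
  e^k-e^{k-1}=-\int_{t_{k-1}}^{t_k}\bigl(w^k-\tilde w(s)\bigr)\,ds.
\]
Put $\eps=\sigma h+2\kappa_\tau\omega+\omega$. For $s\in(t_{k-1},t_k)$,
\begin{align*}
  \norm{x^k-\tilde x(s)-e^k}
  &\le\norm{\tilde x(t_k)-\tilde x(s)}+\norm{\psi(t_k)-\tilde\psi(t_k)}\le\eps,\\
  \norm{g(t_k)-\tilde g(s)}&\le2\omega\le\eps.
\end{align*}
Hence $w^k-\tilde w(s)\in\DD_\eps(e^k)$ for almost all such $s$.
Theorem~\ref{thm:comparison}, started at $t_1$, gives
$\norm{e^k}\le\norm{e^1}+\kappa_\tau\eps$. Together with \eqref{eq:tilde} and
\eqref{eq:first}, this shows that for all $k\ge1$,
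\[
  \norm{x^k-x(t_k)}\le\norm{e^k}+\omega+3\kappa_\tau\omega
  \le(2+\kappa_\tau)\sigma h+(2\kappa_\tau^2+6\kappa_\tau+1)\omega.
\]
Since $\kappa_\tau\ge1$, \eqref{eq:error} follows.
\end{proof}

Thus $\alpha$-H\"older inputs give order $\alpha$. The next two examples show
that the form of \eqref{eq:error} and the polyhedral hypothesis are both
needed. In them, the grids are uniform and $\eta^k=0$.

\begin{example}\label{ex:sharp}
The bound \eqref{eq:error} is of the right order in $\omega(h)$, and the factor
$(1+\tau)^2$ in front of $\omega(h)$ cannot be replaced by one of slower
growth.
\end{example}

\begin{proof}[{\bf Detail}]
On $\RR\times\RR$, let $T(x,y)=(-y,\,x+\NN_{\RR_+}(y))$. Then
$T_g=\NN_{[g,\infty)}$. Take $\psi=0$, $x^0=0$ and
$g(t)=\dist(t,h\mathbb Z)^\alpha$ with $0<\alpha\le1$. All iterates vanish,
while $x(t)=\max_{s\le t}g(s)$. The error at each node $t_k>0$ is therefore
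$(h/2)^\alpha=\omega(h)$.

Next let $\HH=H_*=\mathbb C$, viewed as $\RR^2$, with $T(x)=-ix$,
$\dot\psi(t)=e^{it}$ and $x^0=0$. Then $\sigma=0$, $\omega(h)\le h$ and
$x(t)=te^{it}$. The errors $r^k=x^k-x(t_k)$ satisfy
\[
  r^k-r^{k-1}-ihr^k=\tfrac i2h^2\dot x(t_k)+O(h^3).
\]
Hence $r^N/h\to\chi(\tau)$ as $h\to0$, where
$\dot\chi=i\chi+\frac i2\dot x$ and $\chi(0)=0$. This gives
$\chi(\tau)=\frac i2e^{i\tau}(\tau+\frac i2\tau^2)$, whose modulus is at least
$\tau^2/4$.
\end{proof}

\begin{example}\label{ex:quadratic}
With a single convex quadratic constraint, the order can drop to $1/2$ for a
Lipschitz input.
\end{example}

\begin{proof}[{\bf Detail}]
Let $T(x,y)=(2xy,\,-x^2+\NN_{\RR_+}(y))$, the maximal monotone saddle mapping
of $yx^2$ on $\RR\times\RR_+$. For $g<0$, $T_g$ is the normal cone mapping of
$[-\sqrt{-g},\sqrt{-g}]$. Take $\tau=1$, $\psi=0$, $g(t)=-|t-1/3|$ and
$x^0=1/\sqrt3$. The solution is $x(t)=\max\set{1/3-t,0}^{1/2}$, whereas
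$x^k=\min_{j\le k}|t_j-1/3|^{1/2}$. For $h=2^{-l}$, the distance from $1/3$ to
the grid is $h/3$, so the final error is $\sqrt{h/3}$.
\end{proof}

\subsection{Velocities and completions}

The first-order estimate makes the numerical dissipation of the scheme strong
enough to control difference quotients. Let $w_h$ and $y_h$ be the step
functions equal to $w^k$ and $y^k$ on $I_k:=(t_{k-1},t_k]$.

\begin{theorem}\label{thm:velocity}
Let $u$ be a Lipschitz input and $x^0\in\dom T_{g(0)}$. Consider a sequence of
grids with $h\to0$ such that $h\le\bar c\min_kh_k$ and
$\sum_k\norm{\eta^k}\le\bar ch$ for a fixed $\bar c$. Then:
\begin{enumerate}[label=(\roman*)]
\item $w_h\to w$ in $L^q(0,\tau)$ for $1\le q<\infty$;
\item for every choice of the $y^k$,
$\dist\bigl(y_h(t),Y(x(t),g(t),w(t))\bigr)\to0$ in measure;
\item if $Y$ is single-valued on its domain, then $y_h$ converges in these
$L^q$ spaces to the exact algebraic variable $y$.
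\end{enumerate}
\end{theorem}

\begin{proof}
The letter $c$ denotes constants independent of the grid and of the parameter
$\theta$ below. Put $r^k=x^k-x(t_k)$, so that $r^0=0$ and $\norm{r^k}\le ch$ by
Theorem~\ref{thm:error}. If $\bar w^k$ is the mean of $w$ over $I_k$, then
\begin{equation}\label{eq:r}
  r^k-r^{k-1}=-h_k(w^k-\bar w^k)+\eta^k.
\end{equation}
Since $w$ is bounded, it follows that $\norm{w^k}\le c$.

By Proposition~\ref{prop:basic}(b), the points $(x^k,g(t_k),w^k)$ and
$(x(s),g(s),w(s))$ have uniformly bounded completions $\hat y^k$ and
$\hat y_s$. Monotonicity of $T$ gives
\[
  \inner{x^k-x(s)}{w^k-w(s)}+\inner{\hat y^k-\hat y_s}{g(t_k)-g(s)}\ge0.
\]
As $x$ and $g$ are Lipschitz, $\inner{r^k}{w^k-w(s)}\ge-c(t_k-s)$ for almost
every $s\in I_k$. Fix $\theta\in(0,1)$ and average this inequality over
$s\in(t_k-\theta h_k,t_k)$. We obtain
\[
  \inner{r^k}{w^k-\bar w^k}\ge-c\theta h_k
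  -\frac{ch}{\theta h_k}\int_{I_k}\norm{w(s)-\bar w^k}\,ds.
\]
With \eqref{eq:r}, this yields
\begin{align*}
  \norm{r^k}^2-\norm{r^{k-1}}^2+\norm{r^k-r^{k-1}}^2
  &=2\inner{r^k}{r^k-r^{k-1}}\\
  &\le ch\Bigl(\theta h_k+\frac1\theta\int_{I_k}\norm{w(s)-\bar w^k}\,ds
  +\norm{\eta^k}\Bigr).
\end{align*}
Let $\bar w_h$ be the step function with values $\bar w^k$. Summing over $k$
and using \eqref{eq:r} again, we find
\[
  \norm{w_h-\bar w_h}_{L^2}^2
  \le\frac ch\sum_k\bigl(\norm{r^k-r^{k-1}}^2+\norm{\eta^k}^2\bigr)
  \le c\Bigl(\theta+\frac1\theta\norm{w-\bar w_h}_{L^1}+h\Bigr).
\]
The averages $\bar w_h$ converge to $w$ in $L^2$. Letting first $h\to0$ and
then $\theta\to0$ shows that $w_h\to w$ in $L^2$. Uniform boundedness gives
(i).

The mapping $Y$ is piecewise polyhedral. By Robinson's theorem
\cite[Proposition~1]{Robinson}, for each $\zeta\in\dom Y$ there is a constant
$\ell$ such that every point of $Y(\zeta')$ lies within
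$\ell\norm{\zeta'-\zeta}$ of $Y(\zeta)$ when $\zeta'$ is close enough to
$\zeta$. By (i), every subsequence of grids has a further subsequence along
which the step functions with values $(x^k,g(t_k),w^k)$ converge almost
everywhere to $(x,g,w)$. This proves (ii). If $Y$ is single-valued, the $y_h$
are uniformly bounded by Proposition~\ref{prop:basic}(b), and (iii) follows
from (ii).
\end{proof}

\subsection{Drift terms and jumps in the input}

Order one persists under a nonlinear drift, which need not be monotone and may
be treated explicitly or implicitly.

\begin{corollary}\label{cor:drift}
Let $F:H_*\to H_*$ have Lipschitz constant $\ell$, let $u$ be a Lipschitz
input, and let $x^0\in\dom T_{g(0)}$. Then
$\dot x+T_{g(t)}(x)\ni F(x)+\dot\psi$ has a unique solution with $x(0)=x^0$.
Fix $\theta\in[0,1]$, and add $h_kF(\theta x^k+(1-\theta)x^{k-1})$ to the right
side of the first relation in \eqref{eq:scheme}. For $\ell h\le1/2$, this
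determines $x^k$ uniquely. If $\sum_k\norm{\eta^k}=O(h)$, then
$\max_k\norm{x^k-x(t_k)}=O(h)$.
\end{corollary}

\begin{proof}
For a continuous function $\chi$, let $\mathcal S\chi$ be the solution from
$x^0$ for the Lipschitz input $(\psi+\int_0^{\,\cdot}F(\chi),g)$. Monotonicity
of $T_{g(t)}$ gives
$\norm{\mathcal S\chi(t)-\mathcal S\chi'(t)}\le\ell\int_0^t\norm{\chi-\chi'}$.
Picard iteration provides a unique fixed point $x$, which is Lipschitz. Each
discrete step is uniquely solvable by the contraction principle applied to
\eqref{eq:resolvent}.

The iterates satisfy \eqref{eq:scheme} for the input
$(\psi+\int_0^{\,\cdot}F(x),g)$, with the additional errors
\[
  h_kF(\theta x^k+(1-\theta)x^{k-1})-\int_{I_k}F(x(s))\,ds.
\]
With $R_k=\max_{j\le k}\norm{x^j-x(t_j)}$, these have norm at most
$\ell h_k(R_k+ch)$. Theorem~\ref{thm:error} gives
$R_k\le c'h+\ell\sum_{j\le k}h_jR_j$. Since $\ell h_k\le1/2$, the discrete
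Gronwall inequality yields $R_N\le2c'e^{2\ell\tau}h$.
\end{proof}

Jumps of the input do not have to be located by the grid.

\begin{corollary}\label{cor:jumps}
Let $\psi$ be Lipschitz. Let $g:[0,\tau]\to G$ be right-continuous, with
finitely many jumps, all in $(0,\tau)$, and Lipschitz between them. At each
jump time $t^*$, restart the solution from the projection of $x(t^*-)$ onto
$\dom T_{g(t^*)}$. If $\sum_k\norm{\eta^k}=O(h)$, then
$\max_{k\ge1}\norm{x^k-x(t_k)}=O(h)$ on arbitrary grids.
\end{corollary}

\begin{proof}
Before the first jump, this is Theorem~\ref{thm:error}. We proceed by induction
over the jumps, with $h$ so small that $[t_{k-1},t_k]$ never contains two of
them and the first step contains none. Let $t^*\in I_k$ be a jump time. By the
induction hypothesis, $x^{k-1}-x(t^*-)=O(h)$. Let $t_l$ be the last node before
the next jump, or $\tau$ if there is none.

On $[t_{k-1},t_l]$, consider the Lipschitz input
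$(\psi(t),g(\max\set{t,t^*}))$. It produces the same steps $k,\dots,l$ as the
original input. Let $\hat x$ be its solution with $\hat x(t_{k-1})=x(t^*)$.
Theorem~\ref{thm:wellposed} gives $\hat x(t^*)-x(t^*)=O(h)$, and then
$\hat x-x=O(h)$ on $[t^*,t_l]$. Finally, apply Theorem~\ref{thm:error} on
$[t_{k-1},t_l]$ with initial datum $x(t^*-)$, absorbing $x^{k-1}-x(t^*-)$ into
$\eta^k$.
\end{proof}

\section{Passive complementarity systems}\label{sec:lcs}

We now allow a descriptor matrix in \eqref{eq:intro-lcs}. For $x\in\RR^n$,
$\lambda\in\RR^m$ and a possibly singular $n\times n$ matrix $E$, consider
\begin{equation}\label{eq:lcs}
  \frac d{dt}Ex=Ax+B\lambda+p(t),\qquad
  0\le\lambda\ \perp\ Cx+D\lambda+v(t)\ge0,
\end{equation}
and its backward Euler discretization
\begin{equation}\label{eq:lcs-scheme}
  \frac{E(x^k-x^{k-1})}{h_k}=Ax^k+B\lambda^k+p(t_k),\qquad
  0\le\lambda^k\ \perp\ Cx^k+D\lambda^k+v(t_k)\ge0.
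\end{equation}
A solution of \eqref{eq:lcs} is a measurable pair $(x,\lambda)$ that satisfies
it almost everywhere, with $Ex$ absolutely continuous.

\begin{assumption}[Passivity]\label{ass:passive}
There is an invertible matrix $X$ such that $K:=X^\top E$ is symmetric positive
semidefinite and
\[
  \begin{pmatrix}
    A^\top X+X^\top A & X^\top B-C^\top\\
    B^\top X-C & -D-D^\top
  \end{pmatrix}\preceq0.
\]
\end{assumption}

For $E=I$, this is the usual passivity inequality with a positive definite
storage matrix. Call $\xi\in\RR^n$ \emph{consistent at time $t$} if there are
$x$ and $\lambda$ with
\[
  Ex=E\xi,\qquad Ax+B\lambda+p(t)\in\rge E,\qquad
  0\le\lambda\ \perp\ Cx+D\lambda+v(t)\ge0.
\]

\begin{theorem}\label{thm:lcs}
Let Assumption~\ref{ass:passive} hold, and let $p$ and $v$ be Lipschitz on
$[0,\tau]$. Then \eqref{eq:lcs} has a solution if and only if a consistent
state exists at every $t\in[0,\tau]$. Suppose that this is so. Let
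$x^0\in\RR^n$, and let $\xi$ minimize $(\xi-x^0)^\top K(\xi-x^0)$ over the
states consistent at time $0$.
\begin{enumerate}[label=(\alph*)]
\item There is a bounded solution with $Ex(0)=E\xi$. The function $Ex$ is
unique and Lipschitz.
\item On every grid, each step of \eqref{eq:lcs-scheme} is solvable and
determines $Ex^k$ uniquely. There is a constant $c$, independent of the grid
and of the choice of multipliers, such that
\[
  \max_{1\le k\le N}\norm{Ex^k-Ex(t_k)}\le c\,h.
\]
\item Let $x^0$ be consistent at time $0$, and let $h\to0$ with $h/\min_kh_k$
bounded. Then the step functions with values $E(x^k-x^{k-1})/h_k$ converge to
$\frac d{dt}Ex$ in $L^q$ for $1\le q<\infty$. If, in addition, $E=I$ and
$\ker B\cap\ker(D+D^\top)=\set0$, then the step functions with values
$\lambda^k$ converge to $\lambda$ in the same spaces.
\end{enumerate}
\end{theorem}

\begin{proof}
The complementarity condition is equivalent to
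$-v\in Cx+D\lambda+\NN_{\RR^m_+}(\lambda)$. After multiplication of the
differential equation by $X^\top$, \eqref{eq:lcs} and \eqref{eq:lcs-scheme}
become \eqref{eq:inclusion} and \eqref{eq:intro-scheme} for $z=(x,\lambda)$,
with $\EE=\diag(K,0)$, $f=(X^\top p,-v)$ and
\[
  T(z)=\begin{pmatrix}-X^\top A&-X^\top B\\ C&D\end{pmatrix}z
  +\set0\times\NN_{\RR^m_+}(\lambda).
\]
The block matrix is monotone by Assumption~\ref{ass:passive}, so $T$ satisfies
Assumption~\ref{ass:T}.

Normalize as in Section~\ref{sec:reduction}. The differential variable is then
$K^{1/2}x$. It determines $Ex$ linearly and is determined by it, because
$\ker K=\ker E$. Since $\rge K=X^\top\rge E$, a state $\xi$ is consistent at
time $t$ exactly when $K^{1/2}\xi\in\dom T_{g(t)}$. Consistent states thus
exist at time $t$ exactly when $g(t)\in G$. Necessity follows because $g$ is
continuous and $G$ is closed. Sufficiency and (a) follow from
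Theorem~\ref{thm:wellposed} and Proposition~\ref{prop:basic}(b).

Both $\dot\psi$ and $g$ are Lipschitz. Hence $\omega(h)=O(h)$, and the
quadrature errors of \eqref{eq:intro-scheme} satisfy
$\sum_k\norm{\eta^k}=O(h)$. Now \eqref{eq:resolvent} and
Theorem~\ref{thm:error} give (b), and Theorem~\ref{thm:velocity}(i) gives the
first part of (c).

Finally, let $E=I$, and let $\lambda,\lambda'$ belong to the same value of $Y$.
Equality of the differential components of $T$ gives $B(\lambda-\lambda')=0$.
Equality of the algebraic components and monotonicity of the normal cone give
$\inner{\lambda-\lambda'}{D(\lambda-\lambda')}\le0$. As $D+D^\top\succeq0$,
this forces $(D+D^\top)(\lambda-\lambda')=0$. The kernel condition therefore
makes $Y$ single-valued, and Theorem~\ref{thm:velocity}(iii) applies.
\end{proof}

\begin{remark}
For $E=I$, a consistent state exists at time $t$ if and only if the linear
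inequalities $\lambda\ge0$, $Cx+D\lambda+v(t)\ge0$ have a solution
$(x,\lambda)$. This is because a feasible monotone linear complementarity
problem is solvable \cite[Theorem~3.1.2]{CPS}. Corollary~\ref{cor:drift}
extends the first-order estimate, for consistent initial states, to systems
that become passive when $A$ is replaced by $A-\beta I$.
Corollary~\ref{cor:jumps} extends it to piecewise Lipschitz sources $v$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The backward Euler method has order one on passive linear complementarity
systems, and on all descriptor inclusions with a piecewise polyhedral maximal
monotone mapping, whenever the inputs are Lipschitz and the constraints can be
met. Two questions are not answered here. The constant $\kappa$ depends on the
angles between the polyhedral pieces and grows quickly with the dimension, so
it would be useful to have better bounds for particular classes of circuits.
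Also, Theorem~\ref{thm:velocity} gives no order for the velocities and
multipliers. Obtaining one would require more regularity of the input.

\end{document}
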